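\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}

\begin{document}

\title[Hele-Shaw flow by the maximum principle]
{Hele-Shaw flow on weakly hyperbolic surfaces\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedenmalm and Olofsson that a
real-analytic weakly hyperbolic surface has a Hele-Shaw exponential mapping.
One application of the second-order maximum principle yields an inequality
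which excludes holes, cusps and contact points, and which bounds the growth of
the flow. Biharmonic Green functions, Bergman kernels and Sakai's regularity
theorem are not needed. The mapping itself is then obtained from the implicit
function theorem and an ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\mathbf\Omega}=\langle\D,\omega\rangle$ be the unit disk with the metric
$\diff{\mathbf s}^2=\omega|\diff z|^2$, where $\omega$ is positive and
real-analytic in $\D$. We write $\dist$ for the distance in this metric and use
the normalizations
$$
\Delta=\partial\bar\partial=\tfrac14(\partial_x^2+\partial_y^2),\qquad
\diff\Sigma=\frac{\diff x\,\diff y}{\pi},\qquad \Delta\log|z|^2=\delta_0.
$$
The surface has curvature form ${\mathbf K}=-2\Delta\log\omega\,\diff\Sigma$,
and the Poincar\'e metric has curvature form
${\mathbf K}_{\mathbb H}=-4(1-|z|^2)^{-2}\diff\Sigma$. We assume throughout that
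${\mathbf\Omega}$ is \emph{weakly hyperbolic}, meaning that
${\mathbf K}+\frac12{\mathbf K}_{\mathbb H}\le0$, or
\begin{equation}\label{curv}
\Delta\log\omega(z)\ge-\frac1{(1-|z|^2)^2},\qquad z\in\D.
\end{equation}

Fluid injected at the origin occupies at time $t$ a set $D(t)$, defined by an
obstacle problem. For ${\mathbf K}\le0$, Hedenmalm and Shimorin \cite{HS} proved
that these sets are Jordan domains with real-analytic boundaries, and that they
are the images of concentric disks under a canonical real-analytic map, the
Hele-Shaw exponential mapping. Hedenmalm and Olofsson \cite{HO} obtained the
same conclusions under \eqref{curv}. This condition comes from the work of
Hedenmalm and Perdomo \cite{HP} on prescribed curvature, where the constant
$\frac12$ is now known to be sharp \cite{LXY}.

Here we prove the theorem of \cite{HO} anew and in full
(Theorem~\ref{main}, together with Theorems~\ref{simply} and~\ref{jordan}). The
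original proof starts from Sakai's classification of free boundary points
\cite{Sakai}. It removes holes by means of the explicit Green function of
$\Delta(1-|z|^2)^{-1}\Delta$ and its positivity, and cusps by a Bergman kernel
estimate. Complete surfaces require a separate extension of a lemma of
Korenblum. For the construction of the mapping, the reader is sent to \cite{HS}.

Our proof rests on two observations. First, if a simply connected domain is
parametrized by a half-cylinder instead of a disk, the fourth-order inequality
behind \eqref{curv} becomes a second-order inequality for a simple auxiliary
function (Lemma~\ref{key}). Second, it suffices to apply this to the regular
superlevel sets of the solution $u_t$ of the obstacle problem. These sets are
smooth, so nothing has to be known about the free boundary in advance. We find
that $D(t)$ is simply connected and that
$$
u_t\ge\dist(\,\cdot\,,\partial D(t))^2\quad\text{in }D(t).
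$$
Schwarz reflection and this inequality then give the boundary regularity.

Several ideas are borrowed. Second-order expressions that turn biharmonic
functions into harmonic ones go back to Loewner \cite{Loewner} and Duffin
\cite{Duffin}, and Engli\v s \cite{Englis} used them for weighted biharmonic
operators; our auxiliary function is of this type. Filling in the holes and
adjusting the strength of the source is the strategy of \cite[Section~4]{HO}.
Passing to a later time to study a contact point is from \cite{HS}. Reflection
by a Schwarz function is classical for quadrature domains \cite{AS}. The boundary
equation in Section~\ref{sec-exp} is a form of the description of the flow by
holomorphic disks due to Ross and Witt Nystr\"om \cite{RW}, and the last step of
the construction is a case of Poincar\'e's linearization theorem. We prove all
that we use of these ideas. Only textbook results are quoted.

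\section{Preliminaries on the obstacle problem}\label{sec-prel}

For $t>0$, let ${\mathcal U}_t$ be the class of lower semicontinuous functions
$u\ge0$ on $\D$ with $\Delta u\le\omega-t\delta_0$ in the sense of distributions.
It contains $t\log|z|^{-2}$. By the basic theory of the obstacle problem
(see \cite[Chapter~1]{Friedman}), ${\mathcal U}_t$ has a smallest element $u_t$,
this function is $C^1$ in $\D\setminus\{0\}$, and
\begin{equation}\label{obstacle}
\Delta u_t=\omega\,1_{D(t)}-t\delta_0,\qquad\text{where}\quad D(t)=\{u_t>0\}.
\end{equation}
Thus $D(t)$ is open, $u_t(z)\to+\infty$ as $z\to0$, and $u_t$ and $\nabla u_t$
vanish off $D(t)$. If $\Delta V_t=t\delta_0-\omega$, then $V_t+u_t$ is the least
superharmonic majorant of $V_t$, so $D(t)$ is the Hele-Shaw domain of
\cite{HS,HO}. The \emph{termination time} is
$T=\sup\{t:\ D(t)\Subset\D\}$.

\begin{lem}\label{basic}
{\rm(a)} If $t<t'$, then $u_t\le u_{t'}\le u_t+(t'-t)\log|z|^{-2}$.

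{\rm(b)} The union of all the sets $D(t)$ is $\D$.

{\rm(c)} We have $T>0$. If $T<+\infty$, then $D(T)=\bigcup_{t<T}D(t)$, and this
set is not precompact in $\D$.
\end{lem}

\begin{proof}
Part (a) follows from minimality. For (b), let $R<1$ and
$C=\max_{|z|\le R}\omega$. By the minimum principle,
$u_t\ge t\log(R^2/|z|^2)-C(R^2-|z|^2)$ in $\D(0,R)$, and the right side is
positive there if $t\ge C$.

For (c), put $u_0=0$, and suppose that $t\ge0$ and $u_t$ has compact support.
Take $0\le\chi\in C_0^\infty(\D)$ equal to $1$ near this support and near $0$.
For small $\varepsilon>0$, the compactly supported function
$u_t+\varepsilon\chi\log|z|^{-2}$ belongs to ${\mathcal U}_{t+\varepsilon}$.
Hence $T>t$. The formula for $D(T)$ follows from (a).
\end{proof}

\section{A maximum principle on the half-cylinder}\label{sec-key}

Call a map $\varphi:\bar\D\to\D$ \emph{admissible} if it is holomorphic in $\D$,
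is $C^1$ and injective on $\bar\D$ with $\varphi'\ne0$ there, and satisfies
$\varphi(0)=0$. We write $\partial_n$ for the inward normal derivative. The
following lemma is the only place where \eqref{curv} is used.

\begin{lem}\label{key}
Let $\varphi$ be admissible, $G=\varphi(\D)$, and $m$ real. Suppose that the real
function $v\in C^1(\bar G\setminus\{0\})$ satisfies
$$
\Delta v=\omega-m\delta_0\ \text{ in }G,\qquad
v=0\ \text{ and }\ \partial_nv\ge0\ \text{ on }\partial G.
$$
For $0<|\zeta|<1$, let $\ell(\zeta)$ be the length in ${\mathbf\Omega}$ of the
image under $\varphi$ of the radial segment from $\zeta$ to $\zeta/|\zeta|$. Then
$$
\ell(\zeta)^2\le v(\varphi(\zeta))\le m\log|\zeta|^{-2}.
$$
In particular, $v\ge\dist(\,\cdot\,,\partial G)^2>0$ in $G$.
\end{lem}

\begin{proof}
The function $h=v\circ\varphi+m\log|\zeta|^2$ is smooth and subharmonic in $\D$
and vanishes on $\T=\partial\D$. So $h\le0$, which is the upper bound.

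For $\xi=x+\imag y$ with $y\ge0$, put
$$
\psi(\xi)=\varphi(e^{\imag\xi}),\qquad U=v\circ\psi=2my+h(e^{\imag\xi}),\qquad
\nu=(\omega\circ\psi)|\psi'|^2.
$$
These functions are $2\pi$-periodic in $x$, and $\Delta U=\nu$ for $y>0$. By
\eqref{curv} and the Schwarz--Pick lemma,
$$
\Delta\log\nu\ge-\frac{|\psi'|^2}{(1-|\psi|^2)^2}\ge-\frac1{4y^2}=\Delta\log y.
$$
Hence $\mu=\nu/y$ has a subharmonic logarithm, and so $\Delta\mu\ge0$. Consider
$$
F=y^2\nu-yU_y+U=y^3\mu-yU_y+U.
$$
Using $\Delta U=y\mu$, we compute
\begin{align*}
\Delta F&=y^3\Delta\mu+\tfrac12y^2\mu_y+\tfrac32y\mu-\tfrac12U_{yy},\\
F_y&=y^3\mu_y+3y^2\mu-yU_{yy}.
\end{align*}
Therefore
\begin{equation}\label{identity}
\Delta F-\frac{F_y}{2y}=y^3\Delta\mu\ge0.
\end{equation}
Uniformly in $x$, we have $F\to0$ as $y\to0$. We also have $F\to h(0)\le0$ as
$y\to+\infty$, because the term $2my$ cancels in $U-yU_y$. The maximum principle
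on the cylinders $\delta\le y\le1/\delta$, with $\delta\to0$, gives $F\le0$.
This says that
$$
\partial_y(U/y)\ge\nu.
$$
As $y\to0$, the quotient $U/y$ tends to $U_y(x)\ge0$. Integration and the
Cauchy--Schwarz inequality now give
$$
U(x+\imag y)\ge y\int_0^y\nu(x+\imag s)\,\diff s
\ge\Big(\int_0^y\sqrt{\nu(x+\imag s)}\,\diff s\Big)^2=\ell(e^{\imag\xi})^2.
\qedhere
$$
\end{proof}

\section{The shape of the Hele-Shaw domains}\label{sec-shape}

In this section we fix $t$ with $0<t<T$ and write $u=u_t$, $D=D(t)$. The function
$u$ is smooth in $D\setminus\{0\}$, so by Sard's theorem almost every
$\varepsilon>0$ is a regular value.

\begin{lem}\label{level}
If $\varepsilon>0$ is a regular value of $u$, then $B=\{u>\varepsilon\}$ is a
smooth Jordan domain. Moreover, there is a function $v$ as in Lemma~\ref{key},
with $G=B$ and $m<t$, such that $v\le u-\varepsilon$ in $B$.
\end{lem}

\begin{proof}
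Since $u$ is subharmonic away from $0$, each component of $B$ contains $0$. So
$B$ is a domain bounded by finitely many disjoint smooth Jordan curves. Let $G$ be
the interior of the outer one. A Riemann map $\varphi:\D\to G$ with
$\varphi(0)=0$ is admissible, because $\partial G$ is smooth.

Let $v_0$ solve $\Delta v_0=\omega$ in $G$ with zero boundary values, and put
$g=\log|\varphi^{-1}|^{-2}$. Since $\partial_ng>0$, we can choose $m$ so that
$v=v_0+mg$ satisfies
$$
\min_{\partial G}\partial_nv=0.
$$
By Lemma~\ref{key}, $v>0$ in $G$.

Suppose that $m\ge t$. Then $v-(u-\varepsilon)$ is superharmonic in $B$ and
nonnegative on $\partial B$, so $v\ge u-\varepsilon$ in $B$. This gives
$\partial_nv\ge\partial_nu>0$ everywhere on $\partial G$, contrary to the choice
of $m$.

Thus $m<t$. Now $(u-\varepsilon)-v$ is superharmonic in $G$ and vanishes on
$\partial G$. Hence $u-\varepsilon\ge v>0$ in $G$, and so $G=B$.
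\end{proof}

\begin{thm}\label{simply}
For $0<t<T$, the set $D(t)$ is a simply connected domain, and
\begin{equation}\label{dist}
u_t(z)\ge\dist(z,\partial D(t))^2,\qquad z\in D(t).
\end{equation}
\end{thm}

\begin{proof}
As $\varepsilon$ decreases to $0$ through regular values, the Jordan domains $B$
increase to $D$. So $D$ is simply connected. By Lemmas~\ref{key} and~\ref{level},
$u\ge\dist(\,\cdot\,,\partial B)^2$ in $B$, and \eqref{dist} follows in the limit.
\end{proof}

Let $\varphi_t:\D\to D(t)$ be the Riemann map with $\varphi_t(0)=0$ and
$\varphi_t'(0)>0$. If $q$ is any solution of $\bar\partial q=\omega$ near $\bar D$,
then $q$ is real-analytic, and \eqref{obstacle} shows that the function
$S=q-\partial u$, which is continuous on $\bar D\setminus\{0\}$, satisfies
\begin{equation}\label{schwarz}
S-t/z\ \text{ is holomorphic in }D,\qquad S=q\ \text{ on }\partial D.
\end{equation}

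\begin{thm}\label{jordan}
For $0<t<T$, the map $\varphi_t$ extends to a univalent function on a neighborhood
of $\bar\D$. Thus $\partial D(t)$ is a real-analytic Jordan curve. Moreover,
$\overline{D(t)}\subset D(t')$ for $t'>t$.
\end{thm}

\begin{proof}
Write $\varphi=\varphi_t$.

\emph{Step 1: reflection.} Let $Q(z,w)$ be holomorphic near
$\{(z,\bar z):z\in\partial D\}$ with $Q(z,\bar z)=q(z)$. Then
$\partial_wQ(z,\bar z)=\omega(z)\ne0$, while $Q(z,\bar z)-S(z)=\partial u(z)$ tends
to $0$ at $\partial D$. By the inverse function theorem and compactness, for
$z\in D$ close to $\partial D$ the equation $Q(z,w)=S(z)$ has a unique solution
$w=\sigma(z)$ near $\bar z$. The function $\sigma$ is holomorphic, and
$|\sigma(z)-\bar z|$ is comparable to $|\partial u(z)|$.

Consequently $H=\sigma\circ\varphi-\bar\varphi$ is harmonic in an annulus
$\rho<|\zeta|<1$ and tends to $0$ at $\T$. By Schwarz reflection, it extends
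harmonically across $\T$. Since $\varphi'=-\partial\bar H$, the map $\varphi$
extends holomorphically across $\T$. The holomorphic functions
$\sigma(\varphi(\zeta))$ and $\overline{\varphi(1/\bar\zeta)}$ have the same
boundary values on $\T$, so they coincide. Hence
\begin{equation}\label{grad}
|\nabla u(\varphi(\zeta))|\le C\,|\varphi(1/\bar\zeta)-\varphi(\zeta)|
\qquad\text{for $\zeta\in\D$ near $\T$}.
\end{equation}

\emph{Step 2: there are no cusps.} Suppose that $\varphi'(a)=0$ with $a\in\T$.
Then $\varphi''(a)\ne0$, since otherwise $\varphi$ would not be injective in the
sectors of opening greater than $2\pi/3$ that $\D$ contains at $a$. Put
$p(y)=\varphi(e^{-y}a)$. For small $y>0$, the quantity $|p'(y)|$ is comparable to
$y$, and $p(y)-p(-y)=O(y^3)$. By \eqref{grad}, the derivative of $u(p(y))$ is
$O(y^4)$, so
$$
u(p(y))=O(y^5).
$$
By Koebe's one-quarter theorem, however, $p(y)$ has distance at least $cy^2$ from
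$\partial D$, with $c>0$. Then \eqref{dist} gives $u(p(y))\ge c^2y^4$, a
contradiction.

\emph{Step 3: the boundary moves.} For $t'>t$, the function
$u_{t'}-u-(t'-t)\log|\varphi^{-1}|^{-2}$ is harmonic in $D$ with nonnegative
boundary values. Therefore
$$
u_{t'}(\varphi(ra))\ge(t'-t)\log r^{-2},\qquad a\in\T,\quad0<r<1.
$$
If $\varphi(a)\notin D(t')$, then $u_{t'}$ and its gradient vanish at
$\varphi(a)$, and the left side is $o(1-r)$ as $r\to1$. This is impossible, so
$\bar D\subset D(t')$.

\emph{Step 4: there are no contact points.} Suppose that $\varphi(a)=\varphi(b)$
for distinct $a,b\in\T$. The chord $[a,b]$ is mapped onto a Jordan curve $\Gamma$;
let $J$ be its interior. For $t<t'<T$, the simply connected domain $D(t')$ contains
$\Gamma$, and hence $J$. By \eqref{dist},
$$
u_{t'}\ge\dist(\,\cdot\,,\Gamma)^2\quad\text{in }J.
$$
Letting $t'\to t$ and using Lemma~\ref{basic}(a), we get $J\subset D$. So $J$ is a
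component of $D\setminus\Gamma$, that is, the image of one of the two parts into
which the chord cuts $\D$. The circular arc bounding that part is mapped into
$\bar J\setminus D=\{\varphi(a)\}$. This is absurd, as $\varphi$ is not constant.

Thus $\varphi$ is injective on $\bar\D$ with $\varphi'\neq0$ there, and so it is
univalent on a slightly larger disk.
\end{proof}

\begin{rem}
Green's formula and \eqref{obstacle} give the mean value property
$$
\int_{D(t)}h\,\omega\,\diff\Sigma=t\,h(0)
$$
for $h$ harmonic near $\overline{D(t)}$. Dilating $h\circ\varphi_t$ extends it to
all bounded harmonic functions in $D(t)$.
\end{rem}

\section{Complete surfaces}\label{sec-complete}

The same lemma bounds the growth of the flow.

\begin{prop}\label{complete}
For $0<t<T$, every point of $D(t)$ lies within distance $\sqrt{t\log4}$ in
${\mathbf\Omega}$ of the set $\{|z|\le\frac12\}$. If ${\mathbf\Omega}$ is complete,
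then $T=+\infty$ and the domains $D(t)$ exhaust ${\mathbf\Omega}$.
\end{prop}

\begin{proof}
A given point of $D(t)$ belongs to one of the domains $B=\varphi(\D)$ of
Lemma~\ref{level}. By Schwarz's lemma, $|\varphi(\zeta)|\le\frac12$ for
$|\zeta|\le\frac12$. The rest of $B$ is covered by the images of the radial
segments from $|\zeta|=\frac12$ to $\T$. By Lemma~\ref{key}, these have length at
most $\sqrt{m\log4}<\sqrt{t\log 4}$.

In a complete surface, bounded sets are precompact by the Hopf--Rinow theorem.
The second assertion therefore follows from Lemma~\ref{basic}(b) and (c).
\end{proof}

\begin{rem}
Theorem~\ref{simply} and Proposition~\ref{complete} did not use the analyticity of
$\omega$. They hold for $C^\infty$-smooth weights, as was anticipated in \cite{HO}.
\end{rem}

\section{Construction of the exponential mapping}\label{sec-exp}

Let ${\mathbf D}(z_0,t)$ denote the Hele-Shaw domains for a source at $z_0$,
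defined as in Section~\ref{sec-prel} with $\delta_{z_0}$ in place of $\delta_0$.

\begin{thm}[Hedenmalm--Olofsson]\label{main}
Let $\omega$ be positive and real-analytic in $\D$ and satisfy \eqref{curv}. Let
$z_0\in\D$, and let $T$ be the termination time of the flow from $z_0$. There is a
real-analytic diffeomorphism $\Phi$ of $\D(0,\sqrt T)$ onto a subdomain of
${\mathbf\Omega}$ with the following properties:
\begin{itemize}
\item[(i)] $\Phi(0)=z_0$;
\item[(ii)] the image of each ray from $0$ leaves $z_0$ in the direction of that ray;
\item[(iii)] the images of the circles centered at $0$ are orthogonal to the images
of the lines through $0$;
\item[(iv)] $\Phi(\D(0,r))={\mathbf D}(z_0,r^2)$ for $0<r<\sqrt T$.
\end{itemize}
No other $C^1$ map has these four properties, and
$$
\Phi(z)=z_0+\omega(z_0)^{-1/2}z+O(|z|^2),\qquad z\to0.
$$
If ${\mathbf\Omega}$ is complete, then $T=+\infty$ and $\Phi$ is onto
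${\mathbf\Omega}$.
\end{thm}

The automorphism $z\mapsto(z+z_0)/(1+\bar z_0z)$ has positive derivative at $0$,
and pulling back the metric by it preserves \eqref{curv}. So we may assume that
$z_0=0$. We first study how $\varphi_t$ depends on $t$. Let $\Pi$ be the projection
which retains the terms of negative index in a Fourier series on $\T$, and let
$\zeta=e^{\imag\theta}$ be the variable on $\T$.

\begin{lem}\label{equation}
Let $0<t<T$, let $\varphi$ be admissible, and let $\bar\partial q=\omega$ near
$\varphi(\bar\D)$. Then $\varphi=\varphi_t$ if and only if
\begin{equation}\label{eqn}
\Pi[q\circ\varphi]=\frac{t\bar\zeta}{|\varphi'(0)|}.
\end{equation}
\end{lem}

\begin{proof}
For $\varphi=\varphi_t$, the equation follows from \eqref{schwarz}. Conversely,
assume \eqref{eqn} and put $G=\varphi(\D)$. For $h$ holomorphic near $\bar G$, the
formulas of Stokes and Cauchy give
$$
\int_Gh\,\omega\,\diff\Sigma
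=\frac1{2\pi\imag}\int_\T(h\circ\varphi)(q\circ\varphi)\,\varphi'\,\diff\zeta
=t\,\frac{\varphi'(0)}{|\varphi'(0)|}\,h(0).
$$
Taking $h=1$ shows that $\varphi'(0)>0$. Taking $h(z)=\log(z-a)$ then shows that
$$
v(a)=\int_G\log|z-a|^2\,\omega(z)\,\diff\Sigma(z)-t\log|a|^2
$$
vanishes for $a\notin\bar G$. This function is $C^1$ away from $0$, and
$\Delta v=\omega1_G-t\delta_0$. By Lemma~\ref{key}, $v>0$ in $G$. Hence
$v\in{\mathcal U}_t$ and $u_t\le v$. Also $u_t\ge v$, because $u_t-v$ is
superharmonic in $G$ and nonnegative elsewhere. So $G=D(t)$.
\end{proof}

Let $W$ be the Sobolev space of complex functions on $\T$ with two derivatives in
$L^2$, regarded as a real Banach space. It is a Banach algebra contained in
$C^1(\T)$. Let $W_+$ and $W_-$ be the subspaces with only positive and only
negative frequencies. The elements of $W_+$ are holomorphic in $\D$, are $C^1$ on
$\bar\D$, and vanish at $0$.

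\begin{lem}\label{linear}
Let $f$ be univalent near $\bar\D$ with $f(0)=0$ and $f'(0)>0$. Let $q$ be
real-analytic near $f(\T)$ with $\bar\partial q>0$, and let $t>0$. Suppose that the
map
$$
g\mapsto\Pi[q\circ g]-t\bar\zeta/|g'(0)|
$$
vanishes at $g=f$. Then its derivative $L:W_+\to W_-$ at $f$ is invertible.
Moreover, if $L(\zeta f'k)=\bar\zeta/f'(0)$, then $\re k>0$ on $\T$.
\end{lem}

\begin{proof}
The elements of $W_+$ are the functions $\zeta f'k$, where $k\in W$ has no negative
frequencies. Put $\nu=(\bar\partial q\circ f)|f'|^2>0$ and
$$
A=-\imag\,\partial_\theta(q\circ f)=(\partial q\circ f)\,\zeta f'-\frac{\nu}{\zeta f'}.
$$
By hypothesis $\Pi A=-t\bar\zeta/f'(0)$, so $\Pi[kA]=-tk(0)\bar\zeta/f'(0)$. In the
direction $\zeta f'k$, the derivative of $q\circ g$ is $kA+2\nu\re k/(\zeta f')$,
and the derivative of $-t/|g'(0)|$ is $t\re k(0)/f'(0)$. Since
$\Pi[1/(\zeta f')]=\bar\zeta/f'(0)$, we obtain
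$$
L(\zeta f'k)=\Pi\bigg[\frac{2\nu\re k-\imag t\im k(0)}{\zeta f'}\bigg].
$$
Thus $L(\zeta f'k)=b$ if and only if $2\nu\re k-\imag t\im k(0)$ and $\zeta f'b$
have the same Fourier coefficients of index $\le0$. For each $b\in W_-$, this
condition determines exactly one real function $2\nu\re k\in W$ and one real number
$\im k(0)$, and hence exactly one $k$. For $b=\bar\zeta/f'(0)$ it gives
$2\nu\re k=1$.
\end{proof}

To treat $t=0$ together with $t>0$, we rescale by a complex parameter. Put
$$
f_\lambda(\zeta)=\frac1\lambda\,\varphi_{|\lambda|^2}\Big(\frac{\lambda\zeta}{|\lambda|}\Big)
\quad\text{for }0<|\lambda|<\sqrt T,\qquad f_0(\zeta)=\omega(0)^{-1/2}\zeta.
$$

\begin{prop}\label{analytic}
The map $\lambda\mapsto f_\lambda$ is real-analytic from $\D(0,\sqrt T)$ to $W_+$.
Furthermore, $\re[\partial_t\varphi_t/(\zeta\varphi_t')]>0$ on $\T$ for $0<t<T$.
\end{prop}

\begin{proof}
Fix $\lambda_0$. If $\lambda_0\ne0$, let $q$ be any solution of
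$\bar\partial q=\omega$ in $\D$. If $\lambda_0=0$, expand
$\omega=\sum c_{jk}z^j\bar z^k$ near $0$ and take
$q=\sum c_{jk}z^j\bar z^{k+1}/(k+1)$. In both cases
$$
q_\lambda(z)=q(\lambda z)/\bar\lambda
$$
is real-analytic in $(\lambda,z)$ near $\{\lambda_0\}\times f_{\lambda_0}(\bar\D)$,
and $\bar\partial q_\lambda(z)=\omega(\lambda z)>0$. In the second case,
$q_0(z)=\omega(0)\bar z$. Define
$$
{\mathcal F}(\lambda,g)=\Pi[q_\lambda\circ g]-\bar\zeta/|g'(0)|\in W_-
$$
for $(\lambda,g)$ near $(\lambda_0,f_{\lambda_0})$, with $g\in W_+$. This map is
real-analytic. Indeed, $W$ is a Banach algebra, and by Cauchy's estimates the
Taylor coefficients of order $n$ of $q_\lambda(z)$ at
$(\lambda_0,f_{\lambda_0}(\zeta))$ have norm at most $C^{n+1}$ in $W$.

For such $(\lambda,g)$ with $\lambda\ne0$, the map
$\varphi(\zeta)=\lambda g(|\lambda|\zeta/\lambda)$ is admissible, being a rescaled
$C^1$-small perturbation of $f_{\lambda_0}$. Equation \eqref{eqn} for this map, with
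$t=|\lambda|^2$, is the equation ${\mathcal F}(\lambda,g)=0$. By
Lemma~\ref{equation}, it holds if and only if $g=f_\lambda$. When $\lambda_0=0$, we
see directly that ${\mathcal F}(0,f_0)=0$.

By Lemma~\ref{linear} and the real-analytic implicit function theorem
\cite[\S15]{Deimling}, the equation ${\mathcal F}=0$ has a real-analytic family of
solutions through $(\lambda_0,f_{\lambda_0})$. By the preceding paragraph, this
family is $f_\lambda$. Finally, differentiating \eqref{eqn} in $t$ gives
$L(\partial_t\varphi_t)=\bar\zeta/\varphi_t'(0)$, and the last assertion of
Lemma~\ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The arrival time.} The map $E(\lambda)=\lambda f_\lambda(1)$ is real-analytic
in $\D(0,\sqrt T)$, and
$$
E(re^{\imag\theta})=\varphi_{r^2}(e^{\imag\theta}).
$$
Its differential is multiplication by $\omega(0)^{-1/2}$ at $0$, and is invertible
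elsewhere by Proposition~\ref{analytic}. By Theorem~\ref{jordan}, $E$ maps the
circles $|\lambda|=r$ bijectively onto the disjoint nested curves
$\partial D(r^2)$. So $E$ is injective. The set $E(\D(0,r))$ is open and relatively
closed in $D(r^2)$, and hence equals it. Thus $E$ is a real-analytic diffeomorphism
onto $D_*=\bigcup_{t<T}D(t)$.

Put $\tau=|E^{-1}|^2$. Then $D(t)=\{\tau<t\}$, and $0$ is the only critical point of
$\tau$. Since $f_\lambda(1)\ne0$, we can write
$$
\tau(z)=|z|^2e^{\beta(z)},\qquad\beta\text{ real-analytic in }D_*,\qquad
e^{\beta(0)}=\omega(0).
$$
It follows that the vector field
$$
X(z)=\frac{\tau(z)}{\partial\tau(z)}=\frac{z}{1+z\,\partial\beta(z)}
$$
is real-analytic in all of $D_*$. Away from $0$, it is the unique vector field
that is orthogonal to the level curves of $\tau$ and satisfies
$\diff\tau(X)=2\tau$.

\emph{Existence.} For $|z|<\sqrt T$, let $w=w_z(s)$ solve
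\begin{equation}\label{ode}
\frac{\diff w}{\diff s}=-\frac{w^2\,\partial\beta(sw)}{1+sw\,\partial\beta(sw)},
\qquad w(0)=\omega(0)^{-1/2}z.
\end{equation}
The right side is real-analytic on $\{(s,w):sw\in D_*\}$. The equation says that
$\gamma(s)=sw(s)$ satisfies $s\gamma'=X(\gamma)$. Hence
$\tau(\gamma(s))/s^2=|w|^2e^{\beta(sw)}$ is constant, and its value is $|z|^2$. For
$0\le s\le1$, this keeps $sw$ in a compact subset of $D_*$ and keeps $w$ bounded.
So the solution exists on $[0,1]$, and
$$
\Phi(z)=w_z(1)
$$
is real-analytic in $z$. Uniqueness in \eqref{ode} gives
$w_{\rho z}(s)=\rho\,w_z(\rho s)$ for $0\le\rho\le1$, so that
$\Phi(\rho z)=\rho\,w_z(\rho)$. Consequently, with $z=re^{\imag\theta}$,
\begin{equation}\label{Phi}
\Phi(z)=\omega(0)^{-1/2}z+O(|z|^2),\qquad\tau\circ\Phi=r^2,\qquad
r\,\partial_r\Phi=X\circ\Phi.
\end{equation}
This proves (i)--(iii) and the asymptotic formula.

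Let $0<r<\sqrt T$ and $0<s<1$. The flow $\Theta_s$ of $X$ at time $\log s$
multiplies $\tau$ by $s^2$, so it maps $D(r^2)$ diffeomorphically onto $D(s^2r^2)$.
By \eqref{Phi}, $\Phi(sz)=\Theta_s(\Phi(z))$. For small $s$, the inverse function
theorem and \eqref{Phi} show that $\Phi$ maps $\D(0,sr)$ diffeomorphically onto
$D(s^2r^2)$. Therefore it maps $\D(0,r)$ diffeomorphically onto $D(r^2)$. This
proves (iv), and shows that $\Phi$ is a diffeomorphism onto $D_*$. The statement on
complete surfaces now follows from Proposition~\ref{complete}.

\emph{Uniqueness.} Let $\Psi$ be a $C^1$ map satisfying (i)--(iv), and put
$\Xi=\Phi^{-1}\circ\Psi$. Then $\Xi$ maps each disk $\D(0,r)$ onto itself, so its
differential at $0$ is invertible. Let $r_0\ge0$ be maximal such that $\Xi$ is the
identity on $\D(0,r_0)$, and suppose that $r_0<\sqrt T$. On the compact set
$\{|z|\le r_0\}$, the map $\Xi$ is injective with invertible differential. Hence it
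is a diffeomorphism on some larger disk $\D(0,r_1)$, and there $|\Xi(z)|=|z|$.

For $0<r<r_1$ we thus have $\tau\circ\Psi=r^2$, and $\partial_\theta\Psi$ is a
nonzero tangent to a level curve of $\tau$. By (iii),
$r\,\partial_r\Psi=X\circ\Psi$, that is, $r\,\partial_r\Xi=\Xi$. So
$\Xi(re^{\imag\theta})/r$ is unimodular and independent of $r$, and by (ii) it
equals $e^{\imag\theta}$. This contradicts the maximality of $r_0$. Hence
$\Psi=\Phi$.
\end{proof}

\end{document}
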